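# Sharp conditions at infinity for complete conformal metrics on $\mathbb R^n$ with prescribed Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ma proved that, for even $n$, a smooth function $f$ on $\mathbb R^n$ which is positive somewhere and is $O(|x|^{-l})$ for some $l>n/2$ is the Q-curvature of a complete conformal metric with finite total Q-curvature. We find the optimal form of this theorem in every dimension $n\ge2$. For regular profiles $\omega$ and $h$, the bounds $-Ch(\log|x|)\le f\le C\omega(|x|)$ guarantee such a metric if and only if
$$\liminf_{r\to\infty}r^{n/2}\omega(r)=0\qquad\text{and}\qquad\int^\infty (t^2h(t))^{-1/n}\,dt=\infty .$$
Thus the positive part needs to beat the critical rate only along a sequence of scales, and the negative part need not decay at all.

## 1. Introduction

Let $n\ge2$, $\gamma_n=\frac12(n-1)!\,|\mathbb S^n|$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $f^\pm=\max(\pm f,0)$. A smooth metric $g=e^{2u}|dx|^2$ on $\mathbb R^n$ has Q-curvature $f$ if
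$$(-\Delta)^{n/2}u=fe^{nu}.\tag{1.1}$$
For odd $n$ the operator is $(-\Delta)^{1/2}\circ(-\Delta)^{(n-1)/2}$, as in [L2]. The metric has *finite total Q-curvature* if $fe^{nu}\in L^1(\mathbb R^n)$, and we then put $\alpha(u)=\gamma_n^{-1}\int fe^{nu}dx$. The metric, or $u$, is *normal* if in addition
$$u(x)=u(0)+\frac1{\gamma_n}\int_{\mathbb R^n}\log\frac{|y|}{|x-y|}\,f(y)e^{nu(y)}\,dy.\tag{1.2}$$
Smooth solutions of (1.2) solve (1.1). We call $f\in C^\infty(\mathbb R^n)$ **admissible** if it is the Q-curvature of a complete conformal metric with finite total Q-curvature.

### Previous results

To my knowledge, the best general existence theorem for functions that are positive somewhere is the following.

> **Theorem (Li–Ma [LM]).** Let $n$ be even. If $f$ is smooth, positive somewhere, and $f=O(|x|^{-l})$ for some $l>n/2$, then $f$ is admissible.

For any $l>0$, Li and Ma construct normal solutions with each $\alpha(u)$ in the open interval $(\max\{0,2-2l/n\},2)$. They obtain completeness by choosing $\alpha(u)<1$. For $n=2$ this range is due to McOwen [Mc]; see also [Av, CL, HT] for complete metrics in dimension two. Huang, Ye and Zhou [HYZ] treat the complementary case $f\le0$.

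In the other direction, Li [L3] proved for even $n$ that $f$ is not admissible in each of these cases:

- $f>0$ and $x\cdot\nabla f\ge-\frac n2f$ everywhere;
- $f\ge1$ near infinity;
- $f\le-c|x|^s$ near infinity, with $c,s>0$.

These results leave a gap on both sides. On the negative side, it runs from decay like $|x|^{-n/2}$ to polynomial growth.

### New results

All results below hold for every $n\ge2$.

**Theorem A (optimal pointwise conditions).** Let $\omega,h:[1,\infty)\to(0,\infty)$. Assume that $r^\delta\omega(r)$ is nonincreasing for some $\delta>0$. Assume that $h$ is continuous, nondecreasing and doubling, that is, $\sup_t h(2t)/h(t)<\infty$. The following are equivalent.

(a) Every smooth $f$ which is positive somewhere and satisfies, for some $C$,
$$-C\,h(\log|x|)\le f(x)\le C\,\omega(|x|)\qquad\text{for large }|x|$$
is admissible.

(b) $\displaystyle\liminf_{r\to\infty}r^{n/2}\omega(r)=0$ and $\displaystyle\int_1^\infty\frac{dt}{(t^2h(t))^{1/n}}=\infty$.

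In particular, the decay hypothesis of Li and Ma can be replaced by
$$f^+=o(|x|^{-n/2}),\qquad f^-=O\big((\log|x|)^{n-2}\big).$$
Here $o$ cannot be replaced by $O$, and the exponent $n-2$ cannot be increased.

The lower limit in (b) allows much slower decay. For example, take $r_1=1$, $r_{i+1}=e^{r_i}$, and $\omega(r)=r_i^{-n}r^{-\delta}$ on $[r_i,r_{i+1})$, with $\delta>0$ arbitrarily small. This profile satisfies the first condition in (b), but it is not $O(r^{-l})$ for any $l>\delta$.

Existence needs only integral conditions. Let $A(r)=\{r\le|x|<2r\}$. For $0<\alpha<2$ define
$$\Theta_\alpha(R)=\sum_{j=0}^\infty (j+1)\,2^{-jn\alpha/2}\,\|f^+\|_{L^{2/(2-\alpha)}(A(2^jR))},\qquad 
N(t)=\int_{1<|x|<e^t}\frac{f^-(x)}{|x|^n}\,dx .$$

**Theorem B (existence).** Let $f$ be smooth and positive somewhere. Assume:

- **(P)** $\liminf_{R\to\infty}\Theta_1(R)=0$;
- **(N)** $N\le K$ on $[1,\infty)$ for some positive, continuous, nondecreasing, doubling function $K$ with $\int_1^\infty(tK(t))^{-1/n}dt=\infty$.

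Then $f$ is the Q-curvature of a complete normal metric with $\alpha(u)=1$.

Condition (P) holds if $\int_{A(r)}(f^+)^2\to0$, and (N) holds if $N(t)=O(t^{n-1})$. Hence *every smooth $f\in L^2(\mathbb R^n)$ that is positive somewhere is admissible*. By Theorem D(iii) below, this fails for $L^s$ whenever $s>2$.

**Theorem C (other total curvatures, and a quantitative criterion).** Let $f$ be smooth and positive somewhere.

(i) Let $0<\alpha<2$. Suppose that $\liminf_{R\to\infty}\Theta_\alpha(R)=0$ and, for some $a\ge0$,
$$\int_{\mathbb R^n} f^-\,\langle x\rangle^{-n\alpha}\big(\log(e+|x|)\big)^{-a}dx<\infty.\tag{1.3}$$
Then there is a normal solution with $\alpha(u)=\alpha$.

(ii) Suppose that (P) holds and $f=O(|x|^{-\delta})$ for some $\delta>0$. Then there is $\alpha_0<1$ such that every $\alpha\in(\alpha_0,1]$ is attained by a complete normal metric with Q-curvature $f$ and $u=-\alpha\log\langle x\rangle+O(1)$.

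(iii) There is $\varepsilon_n>0$, depending only on $n$, with the following property. If $f\ge0$ and
$$\Theta_1(R)<\varepsilon_n\,r^{-n/2}\int_{B_r}f\,dx$$
for one pair $0<r\le R$, then $f$ is the Q-curvature of a complete normal metric.

Part (i) contains the whole Li–Ma range of total curvatures. It adds the endpoint $\alpha=2-2l/n$ when $f=o(|x|^{-l})$ and $0<l<n$.

**Theorem D (obstructions).** No complete normal metric has Q-curvature $f$ in any of the following cases.

(i) $f\le-h(\log|x|)$ near infinity, where $h>0$ is nondecreasing and $\int^\infty(t^2h(t))^{-1/n}dt<\infty$.

(ii) $f\ge0$ near infinity and $\int_{|x|>1}f^+|x|^{-n}\log|x|\,dx=\infty$.

(iii) $f=\langle x\rangle^{-n/2}$.

In cases (i) and (iii), $f$ is not admissible.

Part (i) lowers Li's threshold $|x|^s$ to $(\log|x|)^{n-2+s}$. Part (ii) shows that the weight $j+1$ in $\Theta_1$ has the optimal order (Remark 6.1). Part (iii) is due to Li [L3] for even $n$, and is included to cover all dimensions.

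### Method

Under (P), the usual functional can be unbounded below for every $\alpha\in(0,1]$, so global minimization is not available. We truncate the positive part of the nonlinearity beyond one well-chosen scale, and then prove that the truncation is inactive. This follows the penalization idea of del Pino and Felmer [DF]. Conformal invariance of Beckner's functional makes the estimates independent of the scale, and a one-sided Green function estimate replaces the maximum principle.

At $\alpha(u)=1$, completeness is not determined by the total curvature. We decide it by reducing to a second-order differential inequality in $\log|x|$. Comparison of a normal metric with a radial one is an idea used in [CQY].

## 2. Preliminaries

Identify $\mathbb S^n$ with $\mathbb R^n\cup\{\infty\}$ by stereographic projection. Put
$$U=\log\frac2{1+|x|^2},\qquad d\sigma=|\mathbb S^n|^{-1}e^{nU}dx,\qquad \bar\phi=\int\phi\,d\sigma,\qquad G(x,y)=\log\frac{\langle x\rangle\langle y\rangle}{|x-y|}.$$
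Then $\sigma$ is the round probability measure. Also $G=\log(2/d)\ge0$, where $d$ is the chordal distance.

Let $L$ act on spherical harmonics of degree $k$ as multiplication by $\frac2{(n-1)!}k(k+1)\cdots(k+n-1)$. This is a multiple of the Paneitz operator of order $n$. For $\phi\in H^{n/2}(\mathbb S^n)$ put
$$E(\phi)=\|L^{1/2}\phi\|_{L^2(\sigma)}^2,\qquad J(\phi)=\bar\phi+\tfrac14E(\phi).$$
Then $\|\phi-\bar\phi\|_{L^2(\sigma)}^2\le E(\phi)$, and $(\bar\phi^2+E(\phi))^{1/2}$ is an equivalent norm on $H^{n/2}$. We use three classical facts; see [Be, CY].

- **(F1)** *Beckner's inequality:* $\int e^{n\phi}d\sigma\le e^{nJ(\phi)}$.
- **(F2)** *Conformal invariance:* $J(\phi\circ T+\frac1n\log|\det dT|)=J(\phi)$ for each conformal diffeomorphism $T$ of $\mathbb S^n$.
- **(F3)** *Green function:* if $\chi\in C^\infty(\mathbb S^n)$, then $\psi=\int G(\cdot,y)\chi(y)\,d\sigma(y)$ is smooth and $L\psi=\chi-\bar\chi$. The function $\int G(\cdot,y)\,d\sigma(y)$ is constant.

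Define
$$\mathcal A=\{U+\phi:\ \phi\in H^{n/2}(\mathbb S^n),\ J(\phi)\le0\}.$$
By (F2), $\mathcal A$ is invariant under $w\mapsto w(R\,\cdot)+\log R$. By (F1),
$$\int_{\mathbb R^n}e^{nw}dx\le|\mathbb S^n|\qquad(w\in\mathcal A).\tag{2.1}$$

The next result of Li is used only to extend nonexistence from normal metrics to all metrics.

- **(F4)** ([L1, Theorem 1.1] for even $n$; [L2, Theorem 1.1] for all $n\ge2$.) A smooth complete metric $e^{2u}|dx|^2$ with finite total Q-curvature is normal if $\int_{B_R}e^{nu}dx$ grows at most polynomially in $R$.

Given $\alpha\in(0,2)$, we write throughout
$$\beta=\frac\alpha2,\qquad p=\frac1{1-\beta},\qquad q=n\beta .$$
Note that $e^{qU}=2^q\langle x\rangle^{-n\alpha}$.

**Lemma 2.1.** For $1\le s<\infty$, $j\ge0$ and $x\in\mathbb R^n$,
$$\|1+G(x,\cdot)\|_{L^s(A(2^j))}\le C(n,s)\,(j+1)\,2^{jn/s}.\tag{2.2}$$
Consequently, with $C$ depending only on $n$ and, locally uniformly, on $\alpha$,
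$$\sup_x\int_{|y|\ge1}(1+G(x,y))\,f^+(y)\langle y\rangle^{-n\alpha}\,dy\le C\,\Theta_\alpha(1).\tag{2.3}$$

*Proof.* For $y\in A(2^j)$ we have $\langle y\rangle\le2^{j+2}$ and $\langle x\rangle\le\langle y\rangle+|x-y|$. Hence
$$G(x,y)\le(j+2)\log2+\log\Big(1+\frac{2^{j+2}}{|x-y|}\Big),$$
and (2.2) follows by scaling. Now apply Hölder's inequality with exponents $1/\beta$ and $p$. The contribution of $A(2^j)$ to (2.3) is at most $C(j+1)2^{jn\beta}\,2^{-2jn\beta}\|f^+\|_{L^p(A(2^j))}$. Sum over $j$. ∎

## 3. An existence criterion at a single scale

For $f\in C^\infty(\mathbb R^n)$ define
$$\Lambda_\alpha(R)=\sup_{w\in\mathcal A}\Big(\int_{B_R}f^+e^{qw}dx-\int_{\mathbb R^n}f^-e^{qw}dx\Big).$$
This is nondecreasing in $R$. By Hölder's inequality and (2.1),
$$\int_Df^+e^{qw}dx\le|\mathbb S^n|^\beta\|f^+\|_{L^p(D)}\qquad(w\in\mathcal A)\tag{3.1}$$
for every measurable set $D$. In particular $\Lambda_\alpha(R)<\infty$.

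**Proposition 3.1.** For each compact interval $I\subset(0,2)$ there is $\varepsilon=\varepsilon(n,I)>0$ with the following property. If $\alpha\in I$, $f$ is smooth, and
$$\Theta_\alpha(R)<\varepsilon\,\Lambda_\alpha(R)\quad\text{for some }R>0,$$
then there is a smooth normal solution with $\alpha(u)=\alpha$ and
$$\sup_{\mathbb R^n}\big(u+\alpha\log\langle x\rangle\big)<\infty.\tag{3.2}$$

*Proof.* In this proof $C$ depends only on $n$ and $I$, while $C_f$ may also depend on $f$. Every smallness requirement on $\varepsilon$ will depend only on $n$ and $I$.

**Step 0. Normalization.** The hypothesis forces $\Lambda_\alpha(R)>0$. Replace $f$ by $R^{n/p}f(R\,\cdot)/\Lambda_\alpha(R)$. By the dilation invariance of $\mathcal A$, we may then assume
$$\Lambda_\alpha(1)=1,\qquad\Theta_\alpha(1)<\varepsilon .$$
A normal solution for the new function gives one for the old function after a dilation and the addition of a constant. This preserves $\alpha(u)$ and (3.2).

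Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. For $|x|\ge3$, the functions $\psi_x=\eta\,G(x,\cdot)$ are bounded in every $C^k(\mathbb S^n)$, uniformly in $x$. Define the dimensional constants
$$c_n=\sup_{|x|\ge3}\|L\psi_x\|_{L^2(\sigma)},\qquad M=c_n^2+1 .$$

Let $dm^\pm=f^\pm e^{qU}dx$. By the definition of $\Theta_\alpha$ and (2.3),
$$\|f^+\|_{L^p(1\le|y|<4)}\le C\varepsilon,\qquad \sup_x\int_{|y|\ge1}(1+G(x,y))\,dm^+(y)\le C\varepsilon.\tag{3.3}$$

**Step 1. A truncated problem.** Put
$$\Phi(s)=e^{qs}\quad(s\le M),\qquad \Phi(s)=e^{qM}\big(2-e^{-q(s-M)}\big)\quad(s\ge M).$$
Then $0\le\Phi\le2e^{qM}$, $0\le\Phi'\le qe^{qM}$, and $\Phi'$ is Lipschitz. With $\Omega=\{|x|\ge4\}$, define
$$F(\phi)=\int_{B_4}e^{q\phi}dm^++\int_\Omega\Phi(\phi)\,dm^+-\int_{\mathbb R^n}e^{q\phi}dm^-\ \in[-\infty,\infty).$$
By (3.3), for small $\varepsilon$ the middle term lies in $[0,\frac14]$ for every $\phi$. By (3.1) and $\Lambda_\alpha(1)=1$,
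$$1\le\sup_{J(\phi)\le0}F(\phi)<\infty .$$

Let $\phi_k$ be a maximizing sequence. For large $k$, (F1) applied to $\beta\phi_k$ gives
$$\frac12\le\int_{B_4}e^{q\phi_k}dm^+\le C_f\int e^{n\beta\phi_k}d\sigma\le C_f\exp\Big(q\big(\bar\phi_k+\tfrac\beta4E(\phi_k)\big)\Big).$$
We also have $\bar\phi_k+\frac14E(\phi_k)\le0$. Since $\beta<1$, these two inequalities bound $E(\phi_k)$ and $|\bar\phi_k|$.

Pass to a subsequence with $\phi_k\to\phi$ weakly in $H^{n/2}$ and almost everywhere. Then $J(\phi)\le0$. The functions $e^{q\phi_k}$ are bounded in $L^{1/\beta}(\sigma)$, so the first term of $F$ converges by Vitali's theorem. The second term converges by dominated convergence, and Fatou's lemma applies to the third. Thus $\phi$ is a maximizer. In particular, $F(\phi)\ge1$ and $\int e^{q\phi}dm^-<\infty$.

**Step 2. The Euler–Lagrange equation.** Define the finite signed measure
$$d\nu=\big(\mathbf 1_{B_4}e^{q\phi}+\mathbf 1_\Omega\, q^{-1}\Phi'(\phi)\big)dm^+-e^{q\phi}dm^- .$$
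Its total mass $Z=\nu(\mathbb R^n)$ satisfies $Z\ge F(\phi)-\frac14\ge\frac34$. Put $\mu=\nu/Z$.

For $\|\xi\|_\infty\le1$ we have $F(\phi+\xi)=F(\phi)+q\int\xi\,d\nu+O(\|\xi\|_\infty^2)$. Given $\psi\in C^\infty(\mathbb S^n)$, the functions
$$\phi_s=\phi+s\psi-\big(J(\phi+s\psi)-J(\phi)\big)$$
satisfy $J(\phi_s)=J(\phi)\le0$. Differentiating $F(\phi_s)$ at $s=0$ gives
$$\int\phi\,L\psi\,d\sigma=2\int\psi\,d(\mu-\sigma).\tag{3.4}$$
By (F3) and Fubini's theorem,
$$\phi(x)=\bar\phi+2\int G(x,y)\,d(\mu-\sigma)(y)\tag{3.5}$$
almost everywhere. The measure $\mu$ is finite and has a density in $L^{1/\beta}_{\rm loc}(\mathbb R^n)$, with $1/\beta>1$. The right side of (3.5) is therefore continuous on $\mathbb R^n$. We take it as the representative of $\phi$.

**Step 3. We prove that $\phi\le M$ on $\Omega$.** Let
$$V(x)=\int_{|y|\ge1}G(x,y)\,d\mu^+(y),\qquad\tau=\mu^+(\{|y|\ge1\}).$$
For $|x|\ge3$, write $G(x,\cdot)=\psi_x+(1-\eta)G(x,\cdot)$ in (3.5). Apply (3.4) to the first piece. The second piece is nonnegative and vanishes on $B_1$, so the contributions of $\mu^-$ and $\sigma$ to it can be discarded. Since $\int L\psi_x\,d\sigma=0$ and $J(\phi)\le0$, we obtain
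$$\begin{aligned}\phi(x)&\le\bar\phi+\int(\phi-\bar\phi)L\psi_x\,d\sigma+2V(x)\\
&\le-\tfrac14E(\phi)+c_nE(\phi)^{1/2}+2V(x)\\
&\le c_n^2+2V(x).\end{aligned}\tag{3.6}$$
This estimate requires no bound on $E(\phi)$ or on the total variation of $\mu$.

On $B_4$ we have $d\mu^+\le2f^+e^{q(U+\phi)}dy$, and on $\Omega$ we have $d\mu^+\le2e^{qM}dm^+$. So (3.1) and (3.3) give $\tau\le C\varepsilon$, and we may assume $\tau\le\frac18$.

If $\tau=0$, then $V=0$ and (3.6) finishes this step. Otherwise Jensen's inequality, used as in Brezis–Merle [BM], gives
$$\int e^{4nV}d\sigma\le\sup_y\int e^{4n\tau G(x,y)}d\sigma(x)\le\sup_y\int\Big(\frac2{d(x,y)}\Big)^{n/2}d\sigma(x)\le C .$$
Together with (3.6), this yields
$$\int_De^{2n\phi}dy\le C,\qquad D=\{3\le|y|<4\}.\tag{3.7}$$

Now let $x\in\Omega$, and split $V(x)$ into three parts.

- On $\{1\le|y|<3\}$ we have $G(x,y)\le C$. This part is at most $C\tau\le C\varepsilon$.
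- On $D$, use Hölder's inequality with exponents $p$, $2/\beta$, $2/\beta$. By (3.3), (2.2) and (3.7), this part is at most
$$C\,\|f^+\|_{L^p(D)}\,\|G(x,\cdot)\|_{L^{2/\beta}(D)}\Big(\int_De^{2n\phi}dy\Big)^{\beta/2}\le C\varepsilon .$$
- On $\Omega$, the contribution is at most $2e^{qM}\int_\Omega G(x,y)\,dm^+(y)\le C\varepsilon$, by (3.3).

Hence $\phi\le c_n^2+C\varepsilon\le M$ on $\Omega$, if $\varepsilon$ is small.

**Step 4. Conclusion.** By Step 3, $d\mu=Z^{-1}fe^{q(U+\phi)}dx$. Set
$$u=\beta(U+\phi)+\frac1n\log\frac{\alpha\gamma_n}Z .$$
Then $fe^{nu}dx=\alpha\gamma_n\,d\mu$. So $fe^{nu}\in L^1$ and $\alpha(u)=\alpha$. By (3.5) and $\mu(\mathbb R^n)=1$,
$$u(x)=\alpha\int\log\frac{\langle y\rangle}{|x-y|}\,d\mu(y)+\text{const}.$$
Since $\log(\langle y\rangle/|y|)$ is $|\mu|$-integrable, this is (1.2). The function $\phi$ is continuous and at most $M$ on $\Omega$, which gives (3.2).

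Finally, near any point, $u$ is a smooth function plus the convolution of $-\gamma_n^{-1}\log|\cdot|$ with a compactly supported cutoff of $fe^{nu}$. Since $\nabla\log|\cdot|\in L^1_{\rm loc}$, $u\in C^k$ implies $u\in C^{k+1}$. As $u$ is continuous, it is smooth. ∎

**Lemma 3.2.** If $f$ is positive somewhere and satisfies (1.3), then $\Lambda_\alpha(R_0)>0$ for some $R_0$. If $a=0$, a positive value is given by some $w=U+\phi\in\mathcal A$ with $\phi\in C^\infty(\mathbb S^n)$.

*Proof.* Let $\ell\in C^\infty(\mathbb R^n)$ equal $\log\log|x|$ for $|x|\ge3$. In the chart $z=x/|x|^2$ at infinity,
$$|\nabla_z^j\ell|\le \frac{C_j}{|z|^{j}\log(1/|z|)}\qquad(j\ge1).$$
With $k=\lceil n/2\rceil$ we have $1<n/k\le2$. Hence $\ell\in W^{k,n/k}(\mathbb S^n)\subset H^{n/2}(\mathbb S^n)$ by Sobolev embedding.

Choose $R_0$ and a nonzero function $0\le\zeta\in C_c^\infty(B_{R_0}\cap\{f>0\})$. Put $\phi=-(a/q)\ell+s\zeta$. By (1.3), $\int f^-e^{q(U+\phi)}dx$ is finite, and it does not depend on $s$. Meanwhile $\int_{B_{R_0}}f^+e^{q(U+\phi)}dx\to\infty$ as $s\to\infty$. So the difference of the two integrals is positive for large $s$. Replacing $\phi$ by $\phi-J(\phi)$ preserves its sign and gives an element of $\mathcal A$. ∎

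## 4. Completeness of normal metrics

Let $u$ be any smooth normal solution, and put $d\kappa=\gamma_n^{-1}fe^{nu}dx$. Constants may now depend on $u$ and $f$. Write $x=e^t\theta$ with $\theta\in\mathbb S^{n-1}$, and set $v(t,\theta)=u(e^t\theta)+t$. Then $g=e^{2v}(dt^2+d\theta^2)$. Define
$$W(t)=u(0)+t-\int(t-\log|y|)^+\,d\kappa(y).$$
We have $W'(t)=1-\kappa(B_{e^t})$. Thus $W$ is $C^2$ and Lipschitz, and
$$\lim_{t\to\infty}W'(t)=1-\alpha(u),\qquad W''(t)=-\frac1{\gamma_n}\int_{\mathbb S^{n-1}}f(e^t\theta)\,e^{nv(t,\theta)}\,d\theta.\tag{4.1}$$
By (1.2),
$$v(t,\theta)-W(t)=\int\Gamma(e^t\theta,y)\,d\kappa(y),\qquad\Gamma(x,y)=\log\frac{\max(|x|,|y|)}{|x-y|}.\tag{4.2}$$

Write $\hat x=x/|x|$ and $\lambda(s)=-\log(1-e^{-|s|})$; note that $\lambda\in L^1(\mathbb R)$. The elementary inequalities
$$\big||x|-|y|\big|\le|x-y|\le|x|+|y|,\qquad|\hat x-\hat y|\le\frac{2|x-y|}{\max(|x|,|y|)},\qquad \max(|x|,|y|)\le\langle x\rangle\langle y\rangle$$
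give
$$-\log2\le\Gamma(x,y)\le\min\Big\{G(x,y),\ \log\frac2{|\hat x-\hat y|}\Big\},\qquad|\Gamma(x,y)|\le\lambda(\log|x|-\log|y|).\tag{4.3}$$

**Lemma 4.1.** The metric $g$ is complete if and only if $\int_0^\infty e^{W(t)}dt=\infty$.

*Proof.* Let $\rho(t)=\int\lambda(t-\log|y|)\,d|\kappa|(y)$. Then $\rho\in L^1(\mathbb R)$, and $|v(t,\theta)-W(t)|\le\rho(t)$ for all $\theta$. We claim that, for large integers $j$,
$$\int_j^{j+1}e^{-\rho}dt\ge c>0,\qquad\int_j^{j+1}e^{\rho}dt\le C.\tag{4.4}$$
The first bound is Jensen's inequality. For the second, let $t\in[j,j+1]$. The points $y$ with $\log|y|\notin[j-1,j+2]$ contribute at most $\lambda(1)|\kappa|(\mathbb R^n)$ to $\rho(t)$. The remaining points have $|\kappa|$-mass at most $\frac12$ when $j$ is large. Jensen's inequality then gives $\int_j^{j+1}e^\rho\le C\int_{-2}^2e^{\lambda/2}<\infty$.

Since $W$ is Lipschitz and $\rho\ge0$, (4.4) shows that the three integrals $\int^\infty e^{W-\rho}$, $\int^\infty e^W$ and $\int^\infty e^{W+\rho}$ converge or diverge together. Every curve tending to infinity has length at least
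$$\int_{t_0}^\infty\min_\theta e^{v(t,\theta)}dt\ge\int_{t_0}^\infty e^{W-\rho}dt$$
for some $t_0$. A radial ray starting at $|x|=e^{t_0}$ has length at most $\int_{t_0}^\infty e^{W+\rho}dt$. The lemma follows. ∎

**Proposition 4.2.** Let $u$ be a normal solution with $\alpha(u)=1$ which satisfies (3.2). Assume (N), and assume that $\Theta_1(R)<\infty$ for some $R$. Then
$$e^{nW(t)}\ge \frac c{tK(t)}\qquad(t\ge1)$$
for some $c>0$, and $g$ is complete.

*Proof.* Comparing dyadic annuli shows that $\Theta_1(1)<\infty$. By (3.2) and (2.3), $\sup_x\int G(x,y)\,d\kappa^+(y)<\infty$. Hence (4.2) and (4.3) give
$$v-W\le\int G\,d\kappa^++(\log2)\,\kappa^-(\mathbb R^n)\le C .$$
Since $N'(t)=\int_{\mathbb S^{n-1}}f^-(e^t\theta)\,d\theta$, (4.1) yields
$$W''\le C_1N'e^{nW},\qquad\lim_{t\to\infty}W'(t)=0.\tag{4.5}$$

Because $K$ is doubling and nondecreasing, there is $b\ge0$ such that $K(sT)\le Cs^bK(T)$ for all $s,T\ge1$. Integration by parts therefore gives
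$$\int_T^\infty e^{-\frac{t-T}{2T}}N'(t)\,dt\le\int_0^\infty e^{-s}K\big((1+2s)T\big)\,ds\le C_2K(T).\tag{4.6}$$

Put $Y(t)=tK(t)e^{nW(t)}$ and $y_0=(4nC_1C_2)^{-1}$. We claim that, for $T\ge1$,
$$Y(T)\le y_0\quad\Longrightarrow\quad W'(T)\ge-\frac1{nT}.\tag{4.7}$$
Suppose that $Y(T)\le y_0$ and $W'(T)<-1/(nT)$. Since $W'\to0$, there is a first $T'>T$ with $W'(T')=-1/(2nT)$. On $[T,T']$ we have $nW(t)\le nW(T)-(t-T)/(2T)$. By (4.5) and (4.6),
$$\frac1{2nT}<W'(T')-W'(T)\le C_1C_2K(T)e^{nW(T)}=\frac{C_1C_2Y(T)}T\le\frac1{4nT}.$$
This contradiction proves (4.7).

By (4.7), $te^{nW(t)}$ is nondecreasing on every interval where $Y\le y_0$. So is $Y$, since $K$ is nondecreasing. As $Y$ is continuous, $Y\ge\min\{Y(1),y_0\}>0$ on $[1,\infty)$. Thus $e^W\ge c\,(tK(t))^{-1/n}$, and completeness follows from (N) and Lemma 4.1. ∎

## 5. Proofs of Theorems B and C

**Proof of Theorem C(i).** By Lemma 3.2, $\Lambda_\alpha(R)\ge\Lambda_\alpha(R_0)>0$ for all $R\ge R_0$. Since $\liminf\Theta_\alpha(R)=0$, Proposition 3.1 applies for some $R\ge R_0$. The resulting solution also satisfies (3.2). ∎

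**Proof of Theorem B.** Condition (N) gives $N(t)\le Ct^b$ for some $b\ge0$. Hence $\int_1^\infty t^{-b-1}N'(t)\,dt<\infty$, which is (1.3) with $\alpha=1$ and $a=b+1$. The preceding proof gives a normal solution with $\alpha(u)=1$ satisfying (3.2). It is complete by Proposition 4.2. ∎

**Proof of Theorem C(ii).** Let $\varepsilon=\varepsilon(n,[\frac12,1])$. Condition (1.3) holds with $\alpha=1$ and $a=0$. By Lemma 3.2, there are $R_0$ and $w\in\mathcal A$, with $w-U$ bounded, such that
$$s_\alpha=\int_{B_{R_0}}f^+e^{n\alpha w/2}dx-\int_{\mathbb R^n} f^-e^{n\alpha w/2}dx$$
is positive at $\alpha=1$. Fix $R\ge R_0$ with $\Theta_1(R)<\varepsilon s_1$.

The $j$-th term of $\Theta_\alpha(R)$ is continuous in $\alpha$ and is at most $C_R(j+1)2^{j(n(1-\alpha)-\delta)}$. By dominated convergence, both $\Theta_\alpha(R)$ and $s_\alpha$ are continuous at $\alpha=1$. So for all $\alpha\le1$ close to $1$,
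$$\Theta_\alpha(R)<\varepsilon s_\alpha\le\varepsilon\Lambda_\alpha(R),\qquad n(1-\alpha)<\delta .$$
Proposition 3.1 gives a normal solution with $\alpha(u)=\alpha$ satisfying (3.2). By (1.2),
$$u(x)+\alpha\log\langle x\rangle=\int G(x,y)\,d\kappa(y)+\text{const}.$$
The right side is bounded, by (3.2) and by (2.3) applied to $|f|$. Since $\alpha\le1$, the metric is complete. ∎

**Proof of Theorem C(iii).** Take $\varepsilon_n=\varepsilon(n,[\frac12,1])$. The function $w=U(\cdot/r)-\log r$ belongs to $\mathcal A$, and $w\ge-\log r$ on $B_r$. Hence
$$\Lambda_1(R)\ge r^{-n/2}\int_{B_r}f\,dx .$$
Apply Proposition 3.1, and then Proposition 4.2 with $K\equiv1$. ∎

## 6. Proofs of Theorems D and A

**Proof of Theorem D.** Let $u$ be a normal solution, and use the notation of Section 4.

(i) Since $n\ge2$, (4.3) gives $\int_{\mathbb S^{n-1}}|\Gamma(e^t\theta,y)|\,d\theta\le C$ uniformly in $t$ and $y$. So the spherical mean of $v(t,\cdot)$ is $W(t)+O(1)$. By (4.1) and Jensen's inequality,
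$$W''(t)\ge c\,h(t)e^{nW(t)}\qquad(t\ge t_0).$$
We now use the Keller–Osserman argument [Os]. Since $W'$ is bounded, $\int_{t_0}^\infty e^{nW}<\infty$. As $W$ is convex on $[t_0,\infty)$, it follows that $W'<0$ there and $W\to-\infty$. Since $h$ is nondecreasing,
$$W'(t)^2\ge-2\int_t^\infty W'W''\,ds\ge\frac{2c}n\,h(t)\,e^{nW(t)}.$$
Thus $(e^{-nW/2})'\ge c'\sqrt{h}$. Integrating over $[t,2t]$ gives $e^{-nW(2t)/2}\ge c't\sqrt{h(t)}$, that is,
$$e^{W(2t)}\le C\,(t^2h(t))^{-1/n}.$$
The right side is integrable at infinity, so $g$ is incomplete by Lemma 4.1.

(ii) Here $\kappa^-$ has compact support. So (4.2) and (4.3) give $v\ge W-C$ for large $t$. With $\tilde f(t)=\int_{\mathbb S^{n-1}}f(e^t\theta)\,d\theta$, (4.1) yields
$$-W''\ge c\,\tilde f\,e^{nW}\ge0\qquad(t\ge t_0).$$
Suppose $g$ is complete. Then concavity and Lemma 4.1 force $W'\ge0$ on $[t_0,\infty)$. As in Atkinson's oscillation theorem [At],
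$$W'(t)\ge c\int_t^\infty\tilde fe^{nW}ds\ge c\,e^{nW(t)}\int_t^\infty\tilde f\,ds .$$
Multiply by $e^{-nW}$ and integrate to get
$$c\int_{t_0}^\infty(s-t_0)\tilde f(s)\,ds\le\frac1ne^{-nW(t_0)}<\infty .$$
This contradicts $\int_{|x|>1}f^+|x|^{-n}\log|x|\,dx=\infty$.

(iii) We use the Pohozaev argument of [Xu, L3]. Let $X(x)=\eta(x/R)\,x$, with $\eta$ as in Section 3. These vector fields are Lipschitz uniformly in $R$. We have $\nabla u(x)=-\int\frac{x-y}{|x-y|^2}d\kappa(y)$. Computing $-\int X\cdot\nabla u\,d\kappa$ once by symmetrization and once by integration by parts gives
$$\frac12\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\kappa(x)\,d\kappa(y)=\frac1n\int\big(\operatorname{div}X+X\cdot\nabla\log f\big)\,d\kappa .$$
Both integrands are bounded uniformly in $R$. Let $R\to\infty$, and write $\alpha=\alpha(u)>0$. Then
$$\frac{\alpha^2}2=\alpha-\frac12\int\frac{|x|^2}{1+|x|^2}\,d\kappa>\frac\alpha2 .$$
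So $\alpha>1$, and $g$ is incomplete by (4.1) and Lemma 4.1.

Finally, in cases (i) and (iii) we have $|f|\ge c|x|^{-n/2}$ near infinity. For any metric with Q-curvature $f$ and finite total Q-curvature, this gives $\int_{B_R}e^{nu}=O(R^{n/2})$. If such a metric were complete, it would be normal by (F4). Hence $f$ is not admissible. ∎

**Proof of Theorem A.** Assume (b), and let $f$ be as in (a). For large $R$,
$$\|f^+\|_{L^2(A(2^jR))}\le C(2^jR)^{n/2}\omega(2^jR)\le C\,2^{jn/2}\,2^{-j\delta}R^{n/2}\omega(R).$$
Thus $\Theta_1(R)\le CR^{n/2}\omega(R)$, and (P) holds. Also $N(t)\le Cth(t)$ for $t\ge1$, so (N) holds with $K(t)=Cth(t)$. Theorem B shows that $f$ is admissible.

Conversely, suppose (b) fails. If $\liminf r^{n/2}\omega(r)>0$, then $f=\langle x\rangle^{-n/2}$ satisfies the bounds in (a). It is not admissible, by Theorem D(iii). If instead the integral in (b) converges, choose a smooth $f$, positive somewhere, with
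$$-2h(\log|x|)\le f\le-h(\log|x|)\qquad\text{near infinity}.$$
It is not admissible, by Theorem D(i). In both cases (a) fails. ∎

**Remark 6.1 (the weight $j+1$ is optimal).** Theorem B becomes false if the weight $j+1$ in $\Theta_1$ is replaced by any nonnegative sequence $b_j=o(j)$.

To see this, fix a nonzero function $0\le\zeta\in C_c^\infty(\{1<|x|<2\})$. Choose positive integers $k_1<k_2<\cdots$ inductively so that
$$2^{nk_i/2}\,\frac{b_{k_m-k_i-1}}{k_m}\le2^{-m}\qquad\text{for all }i<m .$$
Let $f(x)=\sum_mk_m^{-1}\zeta(2^{-k_m}x)$. At $R=2^{k_i+1}$ the modified sum is at most $C\sum_{m>i}2^{-m}$, which tends to $0$ as $i\to\infty$. On the other hand, each term of $f$ contributes at least a fixed positive amount to $\int f|x|^{-n}\log|x|\,dx$. By Theorem D(ii), no complete normal metric has Q-curvature $f$.
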